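\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\va{\mathbf a}\def\vb{\mathbf b}\def\vc{\mathbf c}\def\vf{\mathbf f}
\def\vh{\mathbf h}\def\vm{\mathbf m}\def\vn{\mathbf n}\def\vr{\mathbf r}
\def\vv{\mathbf v}\def\vw{\mathbf w}\def\vx{\mathbf x}\def\vy{\mathbf y}
\def\vA{\mathbf A}\def\vG{\mathbf G}\def\vJ{\mathbf J}\def\vK{\mathbf K}
\def\vL{\mathbf L}\def\vN{\mathbf N}\def\vP{\mathbf P}\def\vZ{\mathbf Z}
\def\vO{\mathbf\Omega}
\def\half{\tfrac12}
\def\Ck{C_\varkappa}

\begin{document}
\title{Separation of variables for the integrable system on $so(3,1)$
with a sextic integral of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a polynomial $2\times2$ Lax matrix and canonical separated
variables for the Sokolov--Wolf top on $so(3,1)$, whose additional integral of
motion has degree six. The gyrostatic term and the values of both Casimir
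functions are arbitrary. The equations of motion reduce to Abel quadratures on
a curve of genus two.
\end{abstract}

\section{Introduction}

Several integrable tops on $so(4)$ and $so(3,1)$ owe their separated variables
to the $XXX$ Heisenberg chain. Tsiganov and Goremykin \cite{tg} applied the
Sklyanin method \cite{skl} to the two-site chain with boundaries and separated
two families of quadratic Hamiltonians, with additional integrals of degrees
three and four. Here we solve the same problem for the integral of degree six
that was found later in the same class of Hamiltonians.

The dynamical variables are two vectors $\vJ$ and $\vy$ with the brackets
\begin{equation}\label{br}
\{J_i,J_j\}=\varepsilon_{ijk}J_k,\qquad
\{J_i,y_j\}=\varepsilon_{ijk}y_k,\qquad
\{y_i,y_j\}=\varkappa^2\varepsilon_{ijk}J_k
\end{equation}
and the Casimir functions $\Ck=\varkappa^2|\vJ|^2+|\vy|^2$ and $C=(\vy,\vJ)$.
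Sokolov and Wolf \cite{sw} applied the Kowalevski--Lyapunov test to a family
which contains the Hamiltonians
\[
(\va,\vb)|\vJ|^2-\ell\,(\va,\vJ)(\vb,\vJ)+(\vb,\vJ\times\vy),\qquad
|\va|^2=-\varkappa^2 .
\]
Apart from $\ell=0$, where there is a linear integral, the test singles out
four values of $\ell$. The value $\ell=2$ gives the cubic case of \cite{tg}.
The value $\ell=1$ gives a quartic case of Sokolov \cite{sok04}, and Tsiganov
\cite{ts} showed that the variables of the $XXX$ chain separate it too. At
$\ell=-1$ the system is not integrable for generic $\va,\vb$ \cite{sak,chr}.

At $\ell=1/2$ Sokolov and Wolf found an integral of degree six by computer
algebra. It survives the addition of a gyrostatic term:
\begin{equation}\label{H}
H=(\va,\vb)|\vJ|^2-\half(\va,\vJ)(\vb,\vJ)+(\vb,\vJ\times\vy)
+g\,(\va\times\vb,\vJ),\qquad |\va|^2=-\varkappa^2 .
\end{equation}
Separation of variables for this system was left as an open problem in
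\cite{sw}. We know of no Lax matrix or separated variables for it in the
literature, even at $g=0$. For a recent review of this class of systems see
\cite{sok25}.

We take $\va,\vb,g$ real and rescale time so that $|\vb|=1$. If $\va$ and
$\vb$ are parallel, then $(\vb,\vJ)$ is an integral, so we assume they are not
and put
\[
\vn=\va\times\vb,\qquad \tau=(\va,\vb),\qquad \nu=|\vn|^2=|\va|^2-\tau^2>0 .
\]
Our main result is as follows. \emph{The system (\ref{H}) has the polynomial
Lax representation (\ref{L})--(\ref{lax}), whose generic spectral curve has
genus two. For every $g$, formulas (\ref{qp}) define Darboux variables
$q_{1,2},p_{1,2}$ near each point of an open dense subset of every
four-dimensional symplectic leaf. They are related to $H$ and to the sextic
integral $I$ (\ref{K}) by the separated equations}
\begin{equation}\label{sep}
\Bigl(e^{ip_k}+\Delta(q_k)\,e^{-ip_k}-2\tau q_k^2(q_k^2+g^2)+2Hq_k^2\Bigr)^2
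+\frac{I}{\nu}\,q_k^2+4g^4C^2=0,\qquad k=1,2,
\end{equation}
\emph{where}
\begin{equation}\label{Delta}
\Delta(q)=(q^2+g^2)^2\bigl(|\va|^2q^4+\Ck\,q^2-C^2\bigr).
\end{equation}
As in \cite{tg}, the separated variables are complex-valued. The inner product
and $|\vf|^2=(\vf,\vf)$ are extended bilinearly to complex vectors.

The key step is to find a moving frame in which the equations of motion imply
the stationary complex modified KdV equation. The Lax pair of that equation and
its integration by the zeros of an off-diagonal entry are classical
\cite{akns,prev}. They say nothing about the brackets (\ref{br}), so we prove
directly that our variables are canonical.

\section{Sextic integral of motion}

Let $\vm=\vn\times\vb=\tau\vb-\va$ and $\gamma=2\nu g^2$. The vectors
$\vb,\vm,\vn$ are mutually orthogonal and $|\vm|^2=\nu$. For a numerical vector
$\vc$ we write $J_c=(\vc,\vJ)$, and similarly $x_c$ and $h_c$, where
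\begin{gather*}
\vx=\vy+\va\times\vJ,\qquad \vG=\vJ\times\vx,\qquad
\vh=\vG+\half J_a\vJ+g\,\vJ\times\va,\\
u=\half|\vx|^2,\qquad
\vv=\vJ\times\vn=J_b\,\va-J_a\vb=J_m\vb-J_b\,\vm .
\end{gather*}
In this notation
\begin{equation}\label{HC}
H=h_b,\qquad C=(\vJ,\vx),\qquad \Ck=2(u-h_a).
\end{equation}
To each numerical vector $\vc$ orthogonal to $\vn$ we attach two vectors, both
linear in $\vc$:
\[
\vw_c=J_c\,\vn-2g\,\vn\times\vc,\qquad \vP_c=\vJ\times\vw_c .
\]

Since $\varkappa^2=-|\va|^2$, for a function $F(\vJ,\vx)$ with gradients
$F_{\vJ},F_{\vx}$ the brackets (\ref{br}) give
\begin{equation}\label{ham}
\begin{aligned}
\{\vJ,F\}&=F_{\vJ}\times\vJ+F_{\vx}\times\vx+\va\times(\vJ\times F_{\vx}),\\
\{\vx,F\}&=F_{\vJ}\times\vx+(\va\times F_{\vJ})\times\vJ
+F_{\vx}\times(\va\times\vx).
\end{aligned}
\end{equation}
We write $\dot F=\{F,H\}$. A prime denotes the derivative of a vector in a
rotating frame,
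\[
\vf'=\dot\vf-\vO\times\vf,\qquad \vO=\vx\times\vb+\half\vv+g\,\vn .
\]
It obeys the Leibniz rule for inner and cross products. For the Hamiltonian
(\ref{HC}) we have $H_{\vJ}=\vO+J_a\vb$, $H_{\vx}=\vb\times\vJ$ and
$\va\times H_{\vJ}=\tau\vx-x_a\vb+\half\vw_a$. With the identity
$(\vb,\vG)\,\va=\tau\vG+J_a\,\vx\times\vb+x_a\,\vb\times\vJ$, formulas
(\ref{ham}) give the equations of motion
\begin{equation}\label{eom}
\vJ'=(x_b+J_n)\,\vJ-C\,\vb,\qquad \vx'=-J_n\,\vx-\half\vP_a .
\end{equation}
For any numerical vector $\vc$ we then have
\begin{equation}\label{const}
\begin{aligned}
\vc'&=(\vb,\vc)\,\vx-x_c\vb+\half(\vn,\vc)\,\vJ-\half J_c\,\vn-g\,\vn\times\vc,\\
\dot J_c&=(x_b+\half J_n)J_c-x_cJ_b+\half(\vn,\vc)|\vJ|^2-g\,(\vv,\vc).
\end{aligned}
\end{equation}
If $\vc$ is orthogonal to $\vn$, it follows that
\begin{align}
\vw_c'&=(x_bJ_c-x_cJ_b)\,\vn-(\vw_c,\vx)\,\vb+\half\nu J_c\,\vJ
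+2g(\vm,\vc)\,\vx-\gamma\,\vc,\nonumber\\
\vP_c'&=J_n\vP_c+(\vb,\vP_c)\,\vx+(x_bJ_c-x_cJ_b)\,\vv+2g(\vm,\vc)\,\vG
-\gamma\,\vJ\times\vc .\label{Pc}
\end{align}
In the second line we used $(\vw_c,\vx)\vJ-C\vw_c=\vx\times\vP_c$.

Now consider the cubic vector and its square
\begin{equation}\label{K}
\vK=\vx\times\vP_b+\gamma\,\vJ,\qquad I=|\vK|^2 .
\end{equation}
By (\ref{eom}) and (\ref{Pc}), $\vK'=\gamma J_n\vJ-\half\vP_a\times\vP_b$.
Since $\vw_a\times\vw_b=2\gamma\,\vn-2g\nu\,\vv$, we have
$\vP_a\times\vP_b=(\vJ,\vw_a\times\vw_b)\,\vJ=2\gamma J_n\vJ$. Hence
\begin{equation}\label{Kconst}
\vK'=0,\qquad (\vK,\vx)=\gamma C,\qquad (\vK,\vx')=(\vK,\vx'')=0 .
\end{equation}
Thus $\vK$ is at rest in the rotating frame, and $I$ is an integral of motion.
At $g=0$ it equals $J_b^2\,|x_n\vJ-C\vn|^2$, which is the sextic integral of
\cite{sw}.

Next we derive a closed equation for $\vx$. We have
$\dot J_n=J_n^2+\half|\vv|^2+(\vm,\vG)$ and $(\vb,\vP_a)=J_aJ_m+2g\tau J_n$.
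Therefore (\ref{eom}) and (\ref{Pc}) at $\vc=\va$ give
\begin{equation}\label{x2}
\vx''=\Lambda\,\vx-\half\vN,\qquad
\vN=\vv\times(\vx\times\vv)-2g\nu\,\vG-\gamma\,\vy,
\end{equation}
where
\begin{equation}\label{Lam}
\Lambda=-h_m-\half\gamma=u-\tau H-\half(\Ck+\gamma).
\end{equation}
By (\ref{eom}) and (\ref{const}), $\vv'=\half J_n\vv+J_m\vx$, and the three
terms of $\vN$ have the derivatives
\begin{align*}
\bigl(\vv\times(\vx\times\vv)\bigr)'&=J_m\,\vx\times(\vx\times\vv)
-g\nu J_a\,\vJ\times\vv,\\
\vG'&=(x_b\vJ-C\vb)\times\vx-\half\,\vJ\times\vP_a,\\
\vy'&=\tau\vG-\vJ\times\bigl(\vJ\times(\vn\times\va)\bigr).
\end{align*}
The last terms of these lines cancel in $\vN'$, because
$\vP_a=J_a\vv-2g\,\vJ\times(\vn\times\va)$. As $\vw_m=J_m\vn+2g\nu\vb$, what
remains is
\begin{equation}\label{Z}
\vN'=\vx\times\vZ,\qquad
\vZ=\vx\times\vP_m+\gamma\tau\,\vJ=\tau\vK+2\,\vx\times\vx' .
\end{equation}
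The last equality follows from $\vP_m=\tau\vP_b-\vP_a$. Differentiating
(\ref{x2}) and using $\dot\Lambda=\dot u=(\vx,\vx')$, we obtain
\begin{equation}\label{mkdv}
\vx'''=(\Lambda+2u)\,\vx'+\half\tau\,\vK\times\vx .
\end{equation}
Here $\Lambda+2u$ differs from $\frac32|\vx|^2$ by an integral of motion. So
(\ref{mkdv}) is the stationary complex modified KdV equation for the projection
of $\vx$ onto the plane orthogonal to $\vK$.

To calculate Poisson brackets we also need the flow of $u$. Put
$D\vf=\{\vf,u\}-(\vx\times\va)\times\vf$ for vectors and $DF=\{F,u\}$ for
scalars. By (\ref{ham}),
\[
D\vx=0,\qquad D\vJ=x_a\vJ-C\va=\vx\times(\vJ\times\va),\qquad
D\vc=(\va,\vc)\,\vx-x_c\,\va .
\]
For $\vc$ orthogonal to $\vn$ this gives
$D\vw_c=(x_aJ_c-x_cJ_a)\vn-(\vw_c,\vx)\va-2g(\va,\vn\times\vc)\vx$. As in
(\ref{Pc}), we deduce
\[
D\vP_a=(\va,\vP_a)\,\vx,\qquad
D\vP_b=(\va,\vP_b)\,\vx+(\vv,\vx)\,\vv+2g\nu\,\vG .
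\]
Moreover $DJ_n+\half(\va,\vP_a)=(\vn\times\va,\vh)$. Consequently
\begin{equation}\label{D}
D\vx'=\theta\,\vx,\qquad D\vK=-\vx\times\vN=2\,\vx\times\vx'',\qquad
\mbox{where}\quad\theta=\tau h_a-|\va|^2H .
\end{equation}
Applying $D$ to $(\vK,\vx')=0$ we get
$2(\vx,\vx'\times\vx'')=\theta\,(\vx,\vK)$. If $\gamma C\ne0$, this and
(\ref{Kconst}) imply
\begin{equation}\label{cross}
\vx'\times\vx''=\half\theta\,\vK .
\end{equation}
Both sides are polynomials in $\vJ,\vy,g$, so (\ref{cross}) holds identically.

\section{Lax matrix}

Let $z$ be a spectral parameter and
\[
\vA=z\vK+i\vx,\qquad \rho=|\vA|^2+2u=Iz^2+2i\gamma Cz,\qquad
X=(\vA,\vK)=Iz+i\gamma C .
\]
The functions $\rho$ and $X$ are conserved and satisfy
$I\rho=X^2+\gamma^2C^2$. Define the vector
\begin{equation}\label{L}
\vL(z)=(\rho+\Lambda)\,\vA-i\,\vA\times\vx'-i\,\vx''+\half\tau\,\vK ,
\end{equation}
where $\vx'$ and $\vx''$ stand for the polynomials (\ref{eom}) and (\ref{x2}).
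It is cubic in $z$ and polynomial in $\vJ,\vy$. Since $\vA'=i\vx'$ and
$(\vA,\vx')=i\dot u$,
\begin{align*}
\vL'&=\dot u\,\vA+i(\rho+\Lambda)\,\vx'-i\,\vA\times\vx''-i\,\vx''',\\
\vA\times\vL&=\dot u\,\vA+i(\rho-2u)\,\vx'-i\,\vA\times\vx''
-\tfrac i2\tau\,\vK\times\vx .
\end{align*}
By (\ref{mkdv}) these expressions are equal. Thus $\vL'=\vA\times\vL$, or in
matrix form
\begin{equation}\label{lax}
\frac{d}{dt}\widehat{\vL}=\frac1{2i}\,
\bigl[\,\widehat{\vO}+\widehat{\vA},\ \widehat{\vL}\,\bigr],\qquad
\mbox{where}\quad
\widehat{\vf}=\begin{pmatrix}f_3&f_1-if_2\\ f_1+if_2&-f_3\end{pmatrix}.
\end{equation}

The spectral curve is $\mu^2=|\vL(z)|^2$. Squaring (\ref{L}) with the help of
(\ref{Kconst}), (\ref{x2}), (\ref{Z}) and (\ref{cross}), we find
\begin{equation}\label{curve0}
\mu^2=\rho^3+2(\Lambda-u)\rho^2+F_1\rho+F_0+X(\tau\rho+\tau\Lambda-\theta),
\end{equation}
where
\[
F_1=\Lambda^2-(\vN,\vx)-|\vx'|^2,\qquad
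F_0=\tfrac14\bigl(|\vZ|^2-|\vN|^2\bigr).
\]
By (\ref{Lam}) and (\ref{D}), $2(\Lambda-u)=-2\tau H-\Ck-\gamma$ and
$\tau\Lambda-\theta=\nu H-\half\tau\gamma$.

To calculate $F_1$ we substitute (\ref{eom}) and (\ref{x2}) and use the
identities
\begin{gather*}
|\vx\times\vv|^2+J_n^2|\vx|^2=\nu C^2+|\vn\times\vG|^2,\qquad
J_n(\vx,\vP_a)=-(\vn\times\vG,\vP_a),\\
\vn\times\vG-\half\vP_a=\vn\times\vh+gJ_a\vn,\qquad
(\vx,\vy)=2u-(\va,\vG).
\end{gather*}
They give $(\vN,\vx)+|\vx'|^2=\nu C^2+|\vn\times\vh|^2+\gamma(h_a-2u)$. Since
$|\vn\times\vh|^2=\nu H^2+h_m^2$, we obtain
\begin{equation}\label{F1}
F_1=-\nu(H^2+C^2)+\gamma(\Ck+\tau H)+\tfrac14\gamma^2 .
\end{equation}

To calculate $F_0$ put $\vr_c=\vx\times(\vJ\times\vc)=x_c\vJ-C\vc$, so that
\begin{gather*}
\vZ=J_m\vr_n+2g\nu\,\vr_b+\gamma\tau\vJ,\qquad
\vK=J_b\vr_n-2g\,\vr_m+\gamma\vJ,\\
\vN=\vv\times\vr_n-2g\nu\,\vG-\gamma\vy .
\end{gather*}
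The coefficients of the powers of $g$ in $|\vZ|^2+\nu|\vK|^2-|\vN|^2$ are
\begin{align*}
g^0:\quad&\bigl(J_m^2+\nu J_b^2-|\vv|^2\bigr)|\vr_n|^2=0,\\
g^1:\quad&4\nu\bigl[(\vr_n,J_m\vr_b-J_b\vr_m)+(\vv\times\vr_n,\vG)\bigr]=0,\\
g^2:\quad&4\nu\bigl[\nu|\vr_b|^2+|\vr_m|^2-\nu|\vG|^2
+(\vv,\va)(\vJ,\vr_n)+(\vv\times\vr_n,\vy)\bigr]=8\nu^2C^2,\\
g^3:\quad&8\nu^2\bigl[(\vJ,\vr_a)-(\vG,\vy)\bigr]=0,\\
g^4:\quad&4\nu^2\bigl[|\va|^2|\vJ|^2-|\vy|^2\bigr]=-4\nu^2\Ck .
\end{align*}
Here we used that $\vr_n$ is orthogonal to $\vx$ and $\vv$, together with
\begin{gather*}
J_m\vr_b-J_b\vr_m=(\vv,\vx)\vJ-C\vv,\qquad (\vv,\va)=\tau J_m+\nu J_b,\\
(\vv\times\vr_n,\vy)=|\vr_n|^2-(\vv,\va)(\vJ,\vr_n),\qquad
\nu|\vr_b|^2+|\vr_m|^2+|\vr_n|^2=\nu\bigl(|\vG|^2+2C^2\bigr).
\end{gather*}
Hence $F_0=-\frac14\nu I+\gamma\nu C^2-\frac14\gamma^2\Ck$.

We insert these values into (\ref{curve0}), multiply by $\rho$ and eliminate
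$I$ by $I\rho=X^2+\gamma^2C^2$. The result is
\begin{equation}\label{curve}
\rho\,\mu^2=(\rho-\nu g^2)^2(\rho^2-\Ck\,\rho-\nu C^2)
-\tau\rho\,(\rho-\nu g^2)\,Y-\tfrac14\nu\,Y^2,\qquad Y=2H\rho-X .
\end{equation}
This relation between $\rho,Y,\mu$ contains neither $H$ nor $I$. So all the
spectral curves of one symplectic leaf lie on one surface, and the separated
variables will be coordinates on that surface.

For $I\neq0$ it is convenient to replace $z$ by $\lambda=X/K$, where
$K=\sqrt I$. Then
\[
\rho=\lambda^2+\epsilon^2,\qquad \epsilon=\gamma C/K,
\]
and (\ref{curve0}) takes the form $\mu^2=f(\lambda)$ with a monic polynomial
$f$ of degree six. At $g=C=\Ck=H=0$ we have
$f=\lambda^6+\tau K\lambda^3-\frac14\nu K^2$, which has six simple roots. By
homogeneity, the roots are simple for any fixed $g,C,\Ck,H$ when $K$ is large.
Therefore the generic spectral curve on every leaf has genus two.

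\section{Separated variables}

Introduce the functions
\[
\alpha=\Lambda+\epsilon^2,\qquad \sigma=2u-\epsilon^2,\qquad
\omega=\frac{(\vK,\vx\times\vx')}K,\qquad \beta=|\vx'|^2,\qquad
\chi=(\vx',\vx''),
\]
and note that $\dot u=(\vx,\vx')$ and $\dot\omega=(\vK,\vx\times\vx'')/K$.
Along a trajectory choose a positively oriented orthonormal frame
$\vf_1,\vf_2,\vK/K$ with $\vf_1'=\vf_2'=0$, and put $\psi=(\vf_1+i\vf_2,\vx)$.
By (\ref{Kconst}) and (\ref{cross}),
\begin{equation}\label{psi}
\begin{gathered}
\bar\psi\psi=\sigma,\qquad \bar\psi\dot\psi=\dot u+i\omega,\qquad
\bar\psi\ddot\psi=(\vx,\vx'')+i\dot\omega,\\
\dot{\bar\psi}\dot\psi=\beta,\qquad
\dot{\bar\psi}\ddot\psi=\chi+\tfrac i2K\theta .
\end{gathered}
\end{equation}
In this frame $A_1+iA_2=i\psi$ and $A_3=\lambda$. The entries of the Lax matrix
become $L_1+iL_2=i\psi\,U(\lambda)$ and $L_3=V(\lambda)$, where
\begin{equation}\label{UV}
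\begin{aligned}
U(\lambda)&=\lambda^2+\frac{\omega-i\dot u}{\sigma}\,\lambda+\alpha
-\frac{(\vx,\vx'')+i\dot\omega}{\sigma}=(\lambda-\lambda_1)(\lambda-\lambda_2),\\
V(\lambda)&=\lambda^3+\alpha\lambda+\omega+\half\tau K .
\end{aligned}
\end{equation}
These polynomials are explicit functions of $\vJ,\vy$ and do not depend on the
choice of $\vf_{1,2}$. Following \cite{skl}, we take the points of the spectral
curve at which the off-diagonal entry vanishes:
\begin{equation}\label{pts}
\mu_k=V(\lambda_k),\qquad \rho_k=\lambda_k^2+\epsilon^2,\qquad
Y_k=2H\rho_k-K\lambda_k,\qquad k=1,2 .
\end{equation}
The separated coordinates and their momenta are
\begin{equation}\label{qp}
q_k=\sqrt{-\rho_k/\nu}\,,\qquad
p_k=-i\ln\left(\tau q_k^2(q_k^2+g^2)+\frac{Y_k+2q_k\mu_k}{2\nu}\right).
\end{equation}
We work on the set $\mathcal O$ where none of the quantities
\begin{equation}\label{O}
K,\quad\sigma,\quad\omega,\quad(\lambda_1-\lambda_2)^2,\quad\lambda_k,\quad
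\rho_k,\quad\lambda_k\dot u+\dot\omega,\quad\mu_k,\quad\Delta(q_k)
\qquad(k=1,2)
\end{equation}
vanishes, and we choose branches locally. The density of $\mathcal O$ is shown
below.

The equation $\vL'=\vA\times\vL$ gives
$\frac{d}{dt}(i\psi U)=-\lambda\psi U+\psi V$. Putting $\lambda=\lambda_k$ we
get
\begin{equation}\label{dub}
\dot\lambda_1=\frac{i\mu_1}{\lambda_1-\lambda_2},\qquad
\dot\lambda_2=\frac{i\mu_2}{\lambda_2-\lambda_1},\qquad \mu_k^2=f(\lambda_k).
\end{equation}
This yields the Abel quadratures
\begin{equation}\label{abel}
\sum_{k=1}^2\int^{\lambda_k}\frac{d\lambda}{\sqrt{f(\lambda)}}={\rm const},
\qquad
\sum_{k=1}^2\int^{\lambda_k}\frac{\lambda\,d\lambda}{\sqrt{f(\lambda)}}
=it+{\rm const}.
\end{equation}

\medskip
To prove that (\ref{qp}) are Darboux variables, we first find the brackets
between $u,\omega$ and $K$. By (\ref{D}), $DK=2\dot\omega$ and
\[
D(K\omega)=2(\vx\times\vx'',\vx\times\vx')=2\omega\dot\omega+2\epsilon^2\chi .
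\]
Therefore
\begin{equation}\label{b1}
\{u,K\}=-2\dot\omega,\qquad \{u,\omega\}=-2\epsilon^2\chi/K .
\end{equation}
The operator $\{\,\cdot\,,K\}$ commutes with $d/dt$, so
$\{\dot u,K\}=-2\ddot\omega$ and $\{\ddot u,K\}=-2\dddot\omega$. From
(\ref{mkdv}), (\ref{cross}) and $\dot\theta=\tau\dot u$ we have
\[
\ddot\omega=\half K(\theta+\tau\sigma)+(\Lambda+2u)\,\omega,\qquad
\dddot\omega=\tfrac32\dot u\,(\tau K+2\omega)+(\Lambda+2u)\,\dot\omega .
\]
The definition of $F_1$ can be rewritten as
$3\beta=2\ddot u+\Lambda^2-4u\Lambda-F_1$. By (\ref{Lam}) and (\ref{F1}), both
$\Lambda-u$ and $F_1$ commute with $K$, and hence
$\{\beta,K\}=-2\dot u\,(\tau K+2\omega)$. Next, (\ref{psi}) implies
\begin{equation}\label{plane}
\dot u^2+\omega^2=\sigma\beta,\qquad
\beta\dot\omega=\half K\theta\,\dot u+\omega\chi,\qquad
\sigma\chi=\dot u\,(\vx,\vx'')+\omega\dot\omega .
\end{equation}
We take the bracket of the first identity with $K$ and then use the second:
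\[
\omega\{\omega,K\}=K\theta\,\dot u-2\beta\dot\omega+2\alpha\,\dot u\,\omega
=2\omega\,(\alpha\dot u-\chi).
\]
By (\ref{UV}) and the third identity in (\ref{plane}), this gives
\begin{equation}\label{b2}
\half\{\omega,K\}=\alpha\dot u-\chi
=\lambda_1\lambda_2\,\dot u+(\lambda_1+\lambda_2)\,\dot\omega .
\end{equation}

Now fix a symplectic leaf and let $\Pi_k$ be the complex span of the covectors
$d\rho_k$ and $dY_k$ on it. By (\ref{curve}), $d\mu_k\in\Pi_k$. Differentiating
the last two relations in (\ref{pts}) modulo $\Pi_k$, we get
\[
K\lambda_k\,d\lambda_k\equiv\epsilon^2dK,\qquad
K\,d\lambda_k+\lambda_k\,dK\equiv2\rho_k\,dH .
\]
Hence $dK\equiv2\lambda_k\,dH$ and $K\,d\lambda_k\equiv2\epsilon^2dH$. Then we
differentiate $\mu_k=(\rho_k+\Lambda)\lambda_k+\omega+\half\tau K$ and use
$d\Lambda=du-\tau\,dH$. We conclude that $\Pi_k$ contains the covectors
\[
\eta_k=dK-2\lambda_k\,dH,\qquad
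\zeta_k=\lambda_k\,du+d\omega+\frac{2\epsilon^2}{K}(\lambda_k^2+\alpha)\,dH .
\]
Let $\langle dF,dF_*\rangle=\{F,F_*\}$ be the pairing of covectors given by the
Poisson tensor. Clearly $\langle\eta_1,\eta_2\rangle=0$, and (\ref{b1}),
(\ref{b2}) give
\begin{align*}
\langle\zeta_j,\eta_k\rangle&=2(\lambda_1\lambda_2-\lambda_j\lambda_k)\,\dot u
+2(\lambda_1+\lambda_2-\lambda_j-\lambda_k)\,\dot\omega,\\
\langle\zeta_1,\zeta_2\rangle&=\frac{2\epsilon^2}K(\lambda_1-\lambda_2)
\Bigl(\alpha\dot u-\chi-\lambda_1\lambda_2\,\dot u
-(\lambda_1+\lambda_2)\,\dot\omega\Bigr)=0 .
\end{align*}
For $j=k$ the first expression equals
$\pm2(\lambda_1-\lambda_2)(\lambda_k\dot u+\dot\omega)\ne0$, so $\eta_k$ and
$\zeta_k$ form a basis of $\Pi_k$. For $j\ne k$ it vanishes. Thus $\Pi_1$ and
$\Pi_2$ are orthogonal, which means that $\rho_1,Y_1,\mu_1$ commute with
$\rho_2,Y_2,\mu_2$.

In particular $\langle d\rho_1,\eta_2\rangle=0$, that is,
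$\{\rho_1,K\}=2\lambda_2\dot\rho_1$. We take the bracket of $\rho_1$ with the
relation $(2H\rho_1-Y_1)^2+\gamma^2C^2=K^2\rho_1$ and use (\ref{dub}):
\[
\{\rho_1,Y_1\}=2\rho_1\dot\rho_1\,\frac{\lambda_1-\lambda_2}{\lambda_1}
=4i\rho_1\mu_1 .
\]
In the same way $\{\rho_2,Y_2\}=4i\rho_2\mu_2$. In terms of
\[
W_k=\tau q_k^2(q_k^2+g^2)+\frac{Y_k}{2\nu},\qquad S_k=\frac{q_k\mu_k}{\nu}
\]
this bracket and the equation (\ref{curve}) read
\begin{equation}\label{WS}
\{q_k,W_k\}=iS_k,\qquad W_k^2-S_k^2=\Delta(q_k).
\end{equation}
It follows that $\{q_k,S_k\}=iW_k$. Since $e^{ip_k}=W_k+S_k$, we arrive at
\[
\{q_j,q_k\}=\{p_j,p_k\}=0,\qquad \{q_j,p_k\}=\delta_{jk}.
\]

By (\ref{WS}), $2W_k=e^{ip_k}+\Delta(q_k)e^{-ip_k}$. So the definition of $Y_k$
becomes
\begin{equation}\label{sep0}
2\tau q_k^2(q_k^2+g^2)-2Hq_k^2-e^{ip_k}-\Delta(q_k)\,e^{-ip_k}
=\frac{K\lambda_k}{\nu}.
\end{equation}
Squaring it and using $K^2\lambda_k^2=-\nu Iq_k^2-4\nu^2g^4C^2$, we obtain the
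separated equations (\ref{sep}). The four functions $q_k,e^{ip_k}$ are
algebraic and independent on the leaf, so $\vJ$ and $\vy$ are algebraic
functions of them.

\medskip
It remains to show that $\mathcal O$ is dense in every four-dimensional leaf,
for every $g$. The product of the quantities (\ref{O}) is rational in
$\vJ,\vy,g,K$. The change $K\to-K$ replaces $\lambda_k,\mu_k$ by
$-\bar\lambda_k,-\bar\mu_k$, so it does not affect $\mathcal O$. Hence the
complement of $\mathcal O$ is the zero set of a polynomial in $\vJ,\vy,g$. The
leaves are connected analytic manifolds, and it is enough to find one point of
$\mathcal O$ on each of them. The set $\mathcal O$ is open and invariant under
simultaneous scaling of $\vJ,\vy,g$, and the functions $g,C,\Ck$ are
independent away from $\vJ=\vy=0$. So a single point with $g=C=\Ck=0$ will do.

At $g=C=0$ we have
\begin{gather*}
\vK=J_bx_n\vJ,\qquad \vx\times\vx'=-\half J_ax_n\vJ,\qquad
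\vx\times\vx''=\half(\vv,\vx)\,x_n\vJ,\\
\dot u=-J_n|\vx|^2-\half J_a(\vv,\vx).
\end{gather*}
Fix nonzero $J_a,J_b$ and a small $J_n\neq0$. In the plane $(\vJ,\vx)=0$ the
equation $\dot u=0$ defines a circle whose diameter joins $\vx=0$ to
$\vx=-J_a\vv/(2J_n)$. The function $\Ck=|\vx|^2-2(\va,\vG)-J_a^2$ is negative
at the first end and positive at the second. So it vanishes at some other point
of the circle, where $x_n\neq0$ and $(\vv,\vx)\ne0$.

At that point $K,\sigma,\omega,\dot\omega$ are nonzero and $\dot u=0$. By
(\ref{UV}), $\lambda_1+\lambda_2$ is real and $\lambda_1\lambda_2$ is not, so
the roots are distinct and nonzero. This settles all the conditions (\ref{O})
except the last two. Along the trajectory through the point,
\[
\dot\mu_k=(3\lambda_k^2+\alpha)\dot\lambda_k+\lambda_k\dot u+\dot\omega .
\]
Together with (\ref{dub}) this shows that $\mu_k$ is not identically zero and
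that $\lambda_k$ is not constant. Hence $\mu_k\Delta(q_k)\neq0$ at nearby
points of the trajectory, and the proof is complete.

\medskip
Finally, we compare (\ref{sep}) with the $XXX$ chain. According to \cite{tg},
the two-site magnet with spins $\mathbf s,\mathbf t$, zero shifts and dynamical
boundary conditions has a quadratic integral $I_1$ and a cubic integral $I_2$.
Its separated equations are
\begin{equation}\label{xxx}
\begin{gathered}
q_k^3+I_1q_k+I_2=e^{i\tilde p_k}+R(q_k)\,e^{-i\tilde p_k},\\
R(q)=-(a_1q+a_0)(b_1q+b_0)(q^2-|\mathbf s|^2)(q^2-|\mathbf t|^2),
\end{gathered}
\end{equation}
where $a_{0,1},b_{0,1}$ are boundary parameters. Suppose that $gC=0$ and
$\tau\ne0$. Then $\epsilon=0$, and we can take $q_k=i\lambda_k/\sqrt\nu$. After
the canonical shift $\tilde p_k=p_k+i\ln(2\tau q_k)$, equation (\ref{sep0})
turns into (\ref{xxx}) with
\[
I_1=g^2-\frac H\tau,\qquad I_2=\frac{iK}{2\tau\sqrt\nu},\qquad
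R(q)=\frac{\Delta(q)}{4\tau^2q^2}.
\]
Indeed, this $R$ is an even polynomial of degree six, so it factors as in
(\ref{xxx}). Identifying the two sets of Darboux variables gives a complex
algebraic canonical transformation from the top (\ref{H}) to the magnet, under
which
\[
H=\tau(g^2-I_1),\qquad I=-4\nu\tau^2I_2^2 .
\]

\section{Conclusion}

We have extended the separation of variables of \cite{tg,ts} from integrals of
degrees three and four to the sextic case of \cite{sw}, including its
gyrostatic term. The identities used are algebraic in the parameters, so they
remain valid for generic complex $\va,\vb,g$. In particular they cover
$so(4)$, where $\va$ is imaginary.

For $gC=0$ and $\tau\neq0$ the sextic system is a canonical image of the cubic
one, and its integral is proportional to the square of the cubic integral.
Similar transformations are known for quartic potentials in the plane
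\cite{bef}. For $gC\neq0$ the separated equations (\ref{sep}) do not factor and
stay quadratic in $H$. Quantization of (\ref{H}), also asked for in \cite{sw},
is not treated here.

\end{document}
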